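\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sg}{\mathbb{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\begin{center}
{\Large\bf Fusion, Shuffles and Total Positivity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{.6cm}
\centerline{\footnotesize\bf Abstract}
\begin{center}\begin{minipage}[c]{14cm}\footnotesize
The fusion procedure is studied for an arbitrary regular solution of the Yang--Baxter equation with a spectral parameter, at a simple non-resonant singular point. No quantum group, Hecke relation or classical limit is assumed. The fusion is shown to be always of type $gl(m|n)$: the ranks of all fusion products are given by one universal formula in hook Schur functions. The b-shuffle algebra of Isaev and Ogievetsky is proved to be Koszul, with a rational Hilbert series whose zeros are negative and whose poles are positive; the Gorenstein b-shuffle algebras are determined. The fused transfer matrices are shown to satisfy the Bazhanov--Reshetikhin formula and the Hirota equation on a finite hook, so the fusion hierarchy always closes. Examples show that neither simplicity nor non-resonance can be dropped.
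\end{minipage}\end{center}

\tableofcontents

\section{Regular solutions and fusion products}\label{s1}

In this section we fix the class of solutions, state the main theorem and compare it with the known cases.

\paragraph{1.} Let $V$ be a complex vector space of finite dimension $d$ and $\sigma(u)$ a meromorphic function on $\C$ with values in $\End(V\otimes V)$. We write $\sigma_i(u)$ for $\sigma(u)$ acting in the factors $i$ and $i+1$ of $V^{\otimes N}$. The function $\sigma$ is a {\em regular solution} if
\begin{equation}\label{ybe}
\sigma_1(u)\,\sigma_2(u+v)\,\sigma_1(v)=\sigma_2(v)\,\sigma_1(u+v)\,\sigma_2(u)\ ,\qquad \sigma(0)=\mathrm{Id}\ .
\end{equation}
At $v=-u$ the equation shows that $\sigma(u)\sigma(-u)$ acts only in the second factor of $V\otimes V$ and $\sigma(-u)\sigma(u)$ only in the first one. Replacing $u$ by $-u$, we get
\begin{equation}\label{unit}
\sigma(u)\,\sigma(-u)=f(u)\,\mathrm{Id}
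\end{equation}
with an even scalar function $f$. We call a regular solution {\em admissible} if it is holomorphic at all integers and

\medskip
(A1)\quad $f$ has a simple zero at $u=1$;

\smallskip
(A2)\quad $f(k)\neq0$ for all integers $k\geq2$.

\medskip\noindent
Holomorphy at the integers can be arranged by a scalar factor, and any singular point can be moved to $u=1$ by rescaling $u$. Thus (A1) says that $\sigma(u)^{-1}$ has at most a simple pole at the chosen point, and (A2) says that $\sigma$ is invertible at the higher multiples of this point (there are no {\em resonances}). If only finitely many multiples are singular, (A2) is achieved by choosing the largest of them. This is so for every rational solution, and for every solution rational in $x=s^u$ when $s$ is not a root of unity.

\paragraph{2.} Isaev and Ogievetsky \cite{IO} attach to $\sigma$ the operators
\begin{equation}\label{Sig}
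\Sigma_N=\Bigl(\sigma_1(1)\sigma_2(2)\cdots\sigma_{N-1}(N-1)\Bigr)\Bigl(\sigma_1(1)\cdots\sigma_{N-2}(N-2)\Bigr)\cdots\Bigl(\sigma_1(1)\Bigr)
\end{equation}
(they use the multiplicative variable $s^u$). Their multiplicative shuffles make $\bigoplus_N\Img\Sigma_N$ an associative algebra, the {\em b-shuffle algebra}. As explained in \cite{IO}, it is isomorphic to the quotient
$$\cB=\bigoplus_{N\geq0}\cB_N\ ,\qquad \cB_N=V^{\otimes N}/\Ker\Sigma_N\ ,$$
of the tensor algebra $T(V)$. We put $h_N=\dim\cB_N=\rk\Sigma_N$. The space $\cB_N$ is the result of the fusion \cite{KRS} of $N$ copies of $V$.

\paragraph{3.} The operator $\Sigma_N$ is one of many products which occur in fusion. Let $D=\C[\varepsilon]/(\varepsilon^r)$, $r\geq1$. Give $N$ strands labels $a_1,\dots,a_N\in\Z+\varepsilon D$ and take any word $i_1,\dots,i_l$ in the letters $1,\dots,N-1$. Let $s_i\in\Sg_N$ be the transposition $(i,i+1)$ and set
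$$a^{(0)}=a\ ,\qquad u_t=a^{(t-1)}_{i_t+1}-a^{(t-1)}_{i_t}\ ,\qquad a^{(t)}=s_{i_t}a^{(t-1)}\ ,\qquad t=1,\dots,l\ .$$
The {\em fusion product} $X$ and its counterpart $X^{\rm Y}$ for the Yang solution are
\begin{equation}\label{X}
X=\sigma_{i_l}(u_l)\cdots\sigma_{i_1}(u_1)\in\End(V^{\otimes N}\otimes D)\ ,\qquad
X^{\rm Y}=(1+u_ls_{i_l})\cdots(1+u_1s_{i_1})\in D[\Sg_N]\ .
\end{equation}
All ranks are taken over $\C$. The operator $\Sigma_N$ is a fusion product with $r=1$ and $a=(1,\dots,N)$. For labels depending on $\varepsilon$, the ranks for all $r$ determine the Smith form of the product at $\varepsilon=0$.

Let $\alpha_1,\dots,\alpha_m$ and $\beta_1,\dots,\beta_n$ be positive numbers. The hook Schur function $s_\lambda(\alpha|\beta)$ is the value of the Schur function $s_\lambda$ when the complete symmetric function of degree $k$ is specialized to the coefficient of $t^k$ in $\prod_j(1+\beta_jt)/\prod_i(1-\alpha_it)$. By \cite{BeR},
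\begin{equation}\label{hook}
s_\lambda(\alpha|\beta)>0\ \ \text{if}\ \ \lambda_{m+1}\leq n\ ,\qquad s_\lambda(\alpha|\beta)=0\ \ \text{if}\ \ \lambda_{m+1}>n\ .
\end{equation}
We denote by $S^\lambda$ the irreducible $\Sg_N$-module of shape $\lambda$.

\medskip\noindent{\bf Theorem 1.} {\em Let $\sigma$ be admissible. There are positive numbers $\alpha_1,\dots,\alpha_m$ and $\beta_1,\dots,\beta_n$, unique up to order, such that
\begin{equation}\label{hilb}
\sum_{N\geq0}h_Nt^N=\frac{(1+\beta_1t)\cdots(1+\beta_nt)}{(1-\alpha_1t)\cdots(1-\alpha_mt)}\ .
\end{equation}
The numerator and the denominator have integer coefficients, and $m+n\leq d$. For every fusion product {\rm(\ref{X})},}
\begin{equation}\label{main}
\rk X=\sum_{\lambda\vdash N}s_\lambda(\alpha|\beta)\ \rk\bigl(X^{\rm Y}\,\big|\,S^\lambda\otimes D\bigr)\ .
\end{equation}

So finitely many numbers $\alpha_i,\beta_j$ determine the ranks of all fusion products. We call $(m|n)$ the {\em bi-rank} of $\sigma$. The theorem is proved in Sections \ref{s2} and \ref{s3}. Sections \ref{s4} and \ref{s5} treat the algebra $\cB$ and the transfer matrices.

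\paragraph{4.} We list some admissible solutions, together with the earlier work on them.

\smallskip
{\bf (a)} A constant Hecke $R$-matrix, with $q$ not a root of unity, gives the admissible solution $(q^u\hat R-q^{-u}\hat R^{-1})/(q-q^{-1})$. Here $\cB$ is the quantum symmetric algebra. Its Koszul property is due to Gurevich \cite{G}, and (\ref{hilb}) to Ph\`ung H\^o Hai \cite{Ph} and Davydov \cite{Da}; Skryabin \cite{Sk} extended these results to a class of Hecke $R$-matrices at roots of unity. The baxterized BMW elements of \cite{IO}, at $x=q^u$, are admissible in any local representation if $q$ is not a root of unity and $\nu$ is not an odd power of $q$.

\smallskip
{\bf (b)} The elliptic solutions of Belavin type are admissible when their parameter $\tau$ is not a torsion point, and $\cB$ is the Feigin--Odesskii algebra. Chirvasitu, Kanda and Smith \cite{CKS} found its Hilbert series and proved that it is Koszul. Their argument counts zeros of theta functions and uses the limit $\tau\to0$.

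\smallskip
{\bf (c)} Let $V$ be the irreducible $sl(2)$-module of dimension $k+1$ and $\Pi_l$ the projector of $V\otimes V$ onto its component of dimension $2(k-l)+1$. The solution of \cite{KRS}, taken at its outermost singular point, is
$$\sigma(u)=(1+u)\sum_{l=0}^k\Pi_l\ \prod_{i=0}^{l-1}\frac{k-i-ku}{k-i+ku}\ .$$
It has $f=1-u^2$ and $h_N=kN+1$. For $k\geq2$ the bi-rank is $(2|1)$, with $\alpha=(1,1)$ and $\beta=k-1$. So the bi-rank need not be visible in the symmetry of $\sigma$.

\smallskip
For a general solution, the fused $R$-matrices at a singular point were constructed in \cite{Ma} and \cite{BLN}. To our knowledge, the dimensions of the higher fused spaces and the closure of the hierarchy have not been known in this generality.

\paragraph{5. Remarks.} We prove nothing about multiple zeros of $f$ or about resonances; in particular, roots of unity and torsion points are not covered. Theorem 1 is false if either condition is omitted.

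\smallskip
{\bf (a)} Let $P$ be the flip of $\C^2\otimes\C^2$ and $P'$ an involutive constant solution on $\C^3\otimes\C^3$ with $\rk(1-P')=1$, see \cite{G}. The series (\ref{hilb}) for $1+uP'$ is $(1-3t+t^2)^{-1}$. The tensor product of the solutions $1+uP$ and $1+uP'$ has $f=(1-u^2)^2$. Ranks multiply, so its series is
$$\frac{d}{dt}\,\frac{t}{1-3t+t^2}=\frac{1-t^2}{(1-3t+t^2)^2}\ ,$$
which has a positive zero.

\smallskip
{\bf (b)} For the rational $sp(4)$-invariant solution on $\C^4\otimes\C^4$, choose the singular point at which the image is the five-dimensional traceless part of $\wedge^2\C^4$. Then (A1) holds, but $f(3)=0$. The traceless part of $\wedge^3\C^4$ vanishes, so the series is $1+4t+5t^2$. Its zeros are not real. The algebra $\cB$ is not Koszul either, since the coefficient of $t^6$ in $(1-4t+5t^2)^{-1}$ is $-29$.

\section{A hidden Hecke algebra}\label{s2}

In this section we attach to an admissible solution an exact monoidal functor on modules over the degenerate affine Hecke algebras. The construction, and the use of finite global dimension to prove exactness, are modelled on the Schur--Weyl functors of Kang, Kashiwara and Kim \cite{KKK} for $R$-matrices of quantum affine algebras; the prototype is Drinfeld's functor \cite{Dr}. We check that (\ref{ybe}), (A1) and (A2) are all that is needed.

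\paragraph{1.} Let $A=\C[y_1,\dots,y_N]$, let $Z\subset A$ be the ring of symmetric polynomials and let $\pi_i$ interchange $y_i$ and $y_{i+1}$. The degenerate affine Hecke algebra $\cH_N$ is generated by $A$ and $\C[\Sg_N]$, with the relations
$$s_iy_i=y_{i+1}s_i-1\ ,\qquad s_iy_j=y_js_i\quad\text{for}\ \ j\neq i,i+1\ .$$
We recall \cite{Lu} that $\cH_N=A\otimes\C[\Sg_N]$ as a vector space and that $Z$ is central. The intertwiners
\begin{equation}\label{psi}
\psi_i=1+(y_i-y_{i+1})\,s_i
\end{equation}
satisfy the Artin braid relations and
\begin{equation}\label{psirel}
\psi_i\,p=\pi_i(p)\,\psi_i\quad(p\in A)\ ,\qquad\psi_i^2=1-(y_i-y_{i+1})^2\ .
\end{equation}
These relations present the localization $\cH_N\otimes_Z\mathrm{Frac}(Z)$ over the field $\C(y)=\mathrm{Frac}(A)$. Indeed, the algebra which they define has dimension at most $N!$ over $\C(y)$, and it maps onto the localization, which has dimension $N!$.

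\paragraph{2.} By (A1) and (A2), the even function $(1-u^2)/f(u)$ is holomorphic and non-zero at every integer. In a neighbourhood of $\Z$ choose an even square root $g(u)$ of it with $g(0)=1$, and put $\tilde\sigma=g\sigma$. Then $\tilde\sigma$ satisfies (\ref{ybe}) for $u$ and $v$ near $\Z$, and
\begin{equation}\label{unit2}
\tilde\sigma(u)\,\tilde\sigma(-u)=1-u^2\ .
\end{equation}
For $a\in\Z^N$ let $O_a=\C[[y_1-a_1,\dots,y_N-a_N]]$. The substitution $\pi_i$ maps $O_a$ to $O_{s_ia}$. Put
\begin{equation}\label{E}
E_N=\bigoplus_{a\in\Z^N}V^{\otimes N}\otimes O_a\ ,\qquad\tau_i=\tilde\sigma_i(y_i-y_{i+1})\,\pi_i\in\End(E_N)\ .
\end{equation}
Here $\pi_i$ does not act on $V^{\otimes N}$, and $\tilde\sigma_i(y_i-y_{i+1})$ acts on each summand by its Taylor series at $a$. Operators of the form $\tau_i$ are also used in \cite{IO}, to construct the multiplicative shuffles.

\medskip\noindent{\bf Lemma 1.} {\em The $A$-module $E_N$ is a left $\cH_N$-module in which $\psi_i$ acts as $\tau_i$.}

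\smallskip\noindent{\it Proof.} The operators $\tau_i$ satisfy (\ref{psirel}) by (\ref{unit2}), and $\tau_i$ commutes with $\tau_j$ for $|i-j|>1$. With $u=y_i-y_{i+1}$ and $v=y_{i+1}-y_{i+2}$ we have
\begin{align*}
\tau_i\tau_{i+1}\tau_i&=\tilde\sigma_i(u)\,\tilde\sigma_{i+1}(u+v)\,\tilde\sigma_i(v)\ \pi_i\pi_{i+1}\pi_i\ ,\\
\tau_{i+1}\tau_i\tau_{i+1}&=\tilde\sigma_{i+1}(v)\,\tilde\sigma_i(u+v)\,\tilde\sigma_{i+1}(u)\ \pi_{i+1}\pi_i\pi_{i+1}\ ,
\end{align*}
and these are equal by (\ref{ybe}). Hence $\cH_N$ acts on $E_N\otimes_A\C(y)$, with
\begin{equation}\label{si}
s_i=(y_i-y_{i+1})^{-1}(\tau_i-1)\ .
\end{equation}
The module $E_N$ is torsion free over $A$, so it remains to see that (\ref{si}) preserves $E_N$. Take $e\in V^{\otimes N}\otimes O_a$. If $a_i\neq a_{i+1}$, then $y_i-y_{i+1}$ is invertible in $O_a$ and in $O_{s_ia}$. If $a_i=a_{i+1}$, then $(\tau_i-1)e$ lies in the same summand as $e$ and vanishes at $y_i=y_{i+1}$, because $\tilde\sigma(0)=\mathrm{Id}$. It is therefore divisible by $y_i-y_{i+1}$.\hfill$\Box$

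\paragraph{3.} Let $\cC_N$ be the category of finite-dimensional right $\cH_N$-modules on which all $y_i$ have integer eigenvalues. The product of $M\in\cC_N$ and $M'\in\cC_{N'}$ is the induced module
$$M\circ M'=(M\otimes M')\otimes_{\cH_N\otimes\cH_{N'}}\cH_{N+N'}\in\cC_{N+N'}\ .$$
Define
\begin{equation}\label{F}
F(M)=M\otimes_{\cH_N}E_N\ .
\end{equation}

\medskip\noindent{\bf Lemma 2.} {\em The spaces $F(M)$ are finite-dimensional, the functor $F$ is exact, and there are natural associative isomorphisms $F(M)\otimes F(M')\simeq F(M\circ M')$.}

\smallskip\noindent{\it Proof.} The module $E_N$ is the direct sum of the submodules $E_\omega=\bigoplus_{a\in\omega}V^{\otimes N}\otimes O_a$ over the $\Sg_N$-orbits $\omega\subset\Z^N$. Let $\hat Z$ be the completion of $Z$ at the point $\omega$; it is a regular local ring of dimension $N$. The ring $A$ is free of finite rank over $Z$ and $A\otimes_Z\hat Z=\bigoplus_{a\in\omega}O_a$. So $E_\omega$ is a free $\hat Z$-module of finite rank. By (\ref{E}) and (\ref{si}), the action of $\cH_N$ is $\hat Z$-linear.

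Filter $\cH_N$ by the degree in the $y$'s. The associated graded algebra is $A\rtimes\Sg_N$, which is Noetherian of global dimension $N$. Hence $\cH_N$ is Noetherian of global dimension at most $N$ \cite[Chapters 1 and 7]{MR}, and $M$ has a resolution
$$0\to Q_N\to\dots\to Q_0\to M\to0$$
by finitely generated projective modules. Each $Q_i\otimes_{\cH_N}E_\omega$ is a direct summand of a finite sum of copies of $E_\omega$, so it is free of finite rank over $\hat Z$. The homology groups $\mathrm{Tor}_i^{\cH_N}(M,E_\omega)$ of the complex $Q_\bullet\otimes_{\cH_N}E_\omega$ are killed by the annihilator of $M$ in $Z$, an ideal of finite codimension. They therefore have finite length, and they vanish for all but finitely many $\omega$. In particular, $\dim F(M)<\infty$.

We now use the acyclicity lemma of Peskine and Szpiro \cite{PS}: over a regular local ring of dimension $N$, a complex $0\to G_N\to\dots\to G_0$ of free modules of finite rank, whose homology has finite length, is exact in positive degrees. It gives $\mathrm{Tor}_1^{\cH_N}(M,E_N)=0$ for all $M\in\cC_N$. Thus $F$ is exact.

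Multiplication of series gives a map $E_N\otimes E_{N'}\to E_{N+N'}$ of $\cH_N\otimes\cH_{N'}$-modules. Let $I$ be the ideal of $\C[y_1,\dots,y_{N+N'}]$ generated by the symmetric polynomials in the first $N$ variables which kill $M$ and the symmetric polynomials in the last $N'$ variables which kill $M'$. It has finite codimension, so the map becomes bijective modulo $I$. Hence it becomes bijective after tensoring with $M\otimes M'$ over $\cH_N\otimes\cH_{N'}$. This is the required isomorphism; it is natural and associative by construction.\hfill$\Box$

\paragraph{4.} Next we obtain the fusion products from $F$. For $a\in(\Z+\varepsilon D)^N$ let $D_a$ be the algebra $D$ regarded as an $A$-module via $y_i\mapsto a_i$. Put
$$P_a=D_a\otimes_A\cH_N\in\cC_N\ .$$
As a right $\Sg_N$-module, $P_a=D[\Sg_N]$. Evaluation of series at $a$ gives
$$F(P_a)=D_a\otimes_AE_N=V^{\otimes N}\otimes D\ .$$
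By the first relation in (\ref{psirel}), the formula $\delta\otimes h\mapsto\delta\otimes\psi_ih$ defines a homomorphism $\Psi_i:P_a\to P_{s_ia}$. The value of $y_i-y_{i+1}$ at $s_ia$ is $u=a_{i+1}-a_i$. So, by (\ref{psi}) and (\ref{E}),
\begin{equation}\label{Psi}
\Psi_i\ \text{is the left multiplication by}\ 1+us_i\ ,\qquad F(\Psi_i)=g(u)\,\sigma_i(u)\ .
\end{equation}
The factor $g(u)$ is invertible in $D$. The exactness of $F$ now gives the following statement.

\medskip\noindent{\bf Lemma 3.} {\em For a fusion product $X$, the homomorphism $\Psi=\Psi_{i_l}\cdots\Psi_{i_1}:P_a\to P_{a^{(l)}}$ is the left multiplication by $X^{\rm Y}$ in $D[\Sg_N]$, and}
$$\Ker X=F(\Ker\Psi)\ ,\qquad\Img X=F(\Img\Psi)\ .$$

\section{Total positivity and ranks}\label{s3}

In this section we compute $\dim F(M)$ for all $M$ and prove Theorem 1. The passage from positivity and integrality to rationality follows the idea used in \cite{Ph} and \cite{Da} for constant Hecke $R$-matrices.

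\paragraph{1.} For integers $a\leq b$, the {\em segment} $[a,b]$ is the one-dimensional $\cH_{b-a+1}$-module with $s_i=1$ and $y_i=a+i-1$. We agree that $[a,a-1]=1$ and $[a,b]=0$ for $b<a-1$. The module $S^\lambda$ becomes an object of $\cC_N$ when $y_i$ acts as the Jucys--Murphy element $\sum_{j<i}(j,i)$. Let $K$ be the direct sum of the Grothendieck groups of the $\cC_N$, with the product $\circ$. We use two known facts about $K$. (The references deal with left modules; the anti-automorphism of $\cH_N$ fixing all $s_i$ and $y_j$ turns them into right modules.)

\smallskip
(K1) The ring $K$ is commutative and is generated by the segments \cite{Z}, \cite{Su}.

\smallskip
(K2) In $K$ one has $[S^\lambda]=\det\bigl([1-j,\lambda_i-i]\bigr)_{i,j}$, where $i$ and $j$ run over the rows of $\lambda$ \cite{Ch}, \cite{Su}.

\smallskip\noindent
The second fact is needed only in Section \ref{s5}.

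The element $\Sigma_N^{\rm Y}$ is a non-zero multiple of $\sum_{w\in\Sg_N}w$ (Jucys \cite{J}; the Hecke version is in \cite{IO}). Take the labels $(a,a+1,\dots,a+N-1)$ and $r=1$ in Lemma 3. The fusion product $\Sigma_N$ does not depend on $a$. The image of $\Psi$ is a one-dimensional quotient of $P_{(a,\dots,a+N-1)}$ with the trivial action of $\Sg_N$, so it is the segment $[a,a+N-1]$. Thus
\begin{equation}\label{seg}
F([a,a+N-1])=V^{\otimes N}/\Ker\Sigma_N=\cB_N\qquad\text{for all}\ \ a\in\Z\ .
\end{equation}

\paragraph{2.} Let $\chi$ be the homomorphism from the ring of symmetric functions to $\Z$ which sends the complete symmetric function of degree $N$ to the number $h_N$. For $M\in\cC_N$ let
$$\ch M=\sum_\lambda\,[M:S^\lambda]\,s_\lambda\ ,$$
where $[M:S^\lambda]$ is the multiplicity of $S^\lambda$ in the restriction of $M$ to $\Sg_N$.

The map $M\mapsto\dim F(M)$ is a ring homomorphism $K\to\Z$ by Lemma 2. So is the map $M\mapsto\chi(\ch M)$, since $\circ$ restricts to the usual induction product for the symmetric groups. By (\ref{seg}) the two homomorphisms agree on the segments. By (K1),
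\begin{equation}\label{dim0}
\dim F(M)=\chi(\ch M)\qquad\text{for all}\ \ M\in\cC_N\ .
\end{equation}
In particular, $\chi(s_\lambda)=\dim F(S^\lambda)\geq0$ for all $\lambda$.

Every minor of the Toeplitz matrix $(h_{j-i})$ is zero or the value of $\chi$ on a skew Schur function. A skew Schur function is a sum of Schur functions, so all the minors are non-negative. By the theorem of Aissen, Schoenberg, Whitney and Edrei \cite{ASW}, \cite{E}, a sequence with $h_0=1$ and non-negative Toeplitz minors satisfies
$$\sum_Nh_Nt^N=e^{\gamma t}\prod_{i\geq1}\frac{1+\beta_it}{1-\alpha_it}\ ,\qquad\alpha_i,\beta_i,\gamma\geq0\ ,\quad\sum_i(\alpha_i+\beta_i)<\infty\ .$$
This function is meromorphic in the whole plane. By Borel's theorem \cite{Bo}, a power series with integer coefficients which is meromorphic in a disc of radius greater than one is rational. The zeros are negative and the poles are positive, so they cannot cancel. Hence only finitely many $\alpha_i$ and $\beta_i$ are non-zero, and $\gamma=0$. This proves (\ref{hilb}) and the uniqueness of the parameters.

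The numerator and the denominator of (\ref{hilb}) are coprime and have constant term one. By Fatou's lemma on rational series with integer coefficients, they belong to $\Z[t]$. So the product of all the $\alpha_i$ and $\beta_j$ is a positive integer, while their sum is $h_1=d$. The inequality of arithmetic and geometric means gives $m+n\leq d$.

\paragraph{3.} Now $\chi(s_\lambda)=s_\lambda(\alpha|\beta)$, and (\ref{dim0}) becomes
\begin{equation}\label{dim}
\dim F(M)=\sum_{\lambda}\,[M:S^\lambda]\ s_\lambda(\alpha|\beta)\ .
\end{equation}
Apply this to the module $M=\Img\Psi=X^{\rm Y}D[\Sg_N]$ of Lemma 3. The bimodule decomposition $D[\Sg_N]=\bigoplus_\lambda(S^\lambda\otimes D)\otimes(S^\lambda)^*$ shows that $[M:S^\lambda]$ is the rank of $X^{\rm Y}$ on $S^\lambda\otimes D$. This gives (\ref{main}) and completes the proof of Theorem 1.\hfill$\Box$

\section{Structure of b-shuffle algebras}\label{s4}

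In this section we show that the b-shuffle algebra of any admissible solution has the homological properties known from \cite{G} for the symmetric algebras of Hecke $R$-matrices. The Gorenstein property is understood in the sense of Artin and Schelter, with no condition on the growth.

\medskip\noindent{\bf Theorem 2.} {\em Let $\sigma$ be admissible, with parameters $\alpha_1,\dots,\alpha_m,\beta_1,\dots,\beta_n$.

\smallskip
{\rm(i)} The algebra $\cB$ is the quadratic algebra $T(V)/(\Img\sigma(-1))$, and it is Koszul.

\smallskip
{\rm(ii)} Its global dimension is finite if and only if $n=0$, and then it equals $m$. In this case $\cB$ is Gorenstein if and only if $\alpha_1\cdots\alpha_m=1$.

\smallskip
{\rm(iii)} Either $\cB$ grows exponentially, or all $\alpha_i=1$ and $\cB$ has Gelfand--Kirillov dimension $m$.

\smallskip
{\rm(iv)} If $h_2=\binom{d+1}{2}$ and $h_3=\binom{d+2}{3}$, then $\cB$ is Artin--Schelter regular with the Hilbert series $(1-t)^{-d}$.}

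\paragraph{1.} We prove (i). Let $r=1$, $a=(1,\dots,N)$ and $P=P_a=\C[\Sg_N]$. Denote by $J_i$ the image of $\Psi_i:P_{s_ia}\to P$. By (\ref{Psi}),
$$J_i=(1-s_i)\,\C[\Sg_N]\ ,\qquad F(J_i)=\Img\sigma_i(-1)\subset V^{\otimes N}\ .$$
An exact functor preserves sums and intersections of submodules. The sum of the $J_i$ is the augmentation ideal of $\C[\Sg_N]$, which is the kernel of the left multiplication by $\Sigma_N^{\rm Y}$. By Lemma 3,
\begin{equation}\label{quad}
\Ker\Sigma_N=\sum_{i=1}^{N-1}\Img\sigma_i(-1)\ .
\end{equation}
So $\cB$ is quadratic, with the stated relations.

In $\cH_N$, the element $wy_j-y_{w(j)}w$ is a linear combination of permutations shorter than $w$. Hence the $y_j$ act on $P$ by triangular matrices, with the joint eigenvalues $(w(1),\dots,w(N))$, $w\in\Sg_N$. These $N!$ eigenvalues are distinct. Every submodule of $P$ is therefore spanned by a subset of one fixed eigenbasis, and the lattice of submodules is distributive. Applying $F$, we find that the subspaces $\Img\sigma_i(-1)$ generate a distributive lattice in $V^{\otimes N}$ for every $N$. By Backelin's criterion \cite[Chapter 2]{PP}, this is equivalent to the Koszul property.

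\paragraph{2.} We prove (ii). The component of degree $N$ of the Koszul dual algebra $\cB^!$ is dual to
$$\Lambda_N=\bigcap_i\Img\sigma_i(-1)=F\Bigl(\bigcap_iJ_i\Bigr)\ ,$$
and the product of $\cB^!$ is dual to the inclusions $\Lambda_{k+l}\subset\Lambda_k\otimes\Lambda_l$. The submodule $\bigcap_iJ_i$ is the line spanned by the antisymmetrizer. By (\ref{dim}), the numbers $e_N=\dim\Lambda_N$ satisfy
\begin{equation}\label{ext}
\sum_Ne_Nt^N=\frac{\prod_i(1+\alpha_it)}{\prod_j(1-\beta_jt)}\ .
\end{equation}
The global dimension of a Koszul algebra is the top degree of its dual. This gives the first assertion.

Let $n=0$, so that $e_m=\alpha_1\cdots\alpha_m$. A Koszul algebra of finite global dimension is Gorenstein if and only if its dual is Frobenius \cite{Sm}. If $\cB^!$ is Frobenius, then $e_m=1$. Conversely, let $\Lambda_m=\C\Omega$. We must show that the tensor $\Omega\in\Lambda_k\otimes\Lambda_{m-k}$ is non-degenerate for $0<k<m$.

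Let $L_{a,b}\subset P_{(a,\dots,b)}$ be the submodule spanned by the antisymmetrizer. On it $s_i=-1$ and $y_i=b-i+1$, and $F(L_{a,b})=\Lambda_{b-a+1}$. There is an inclusion $L_{1,m}\subset L_{1,k}\circ L_{k+1,m}$, which $F$ takes to $\Lambda_m\subset\Lambda_k\otimes\Lambda_{m-k}$. The restriction of $L_{1,m}$ to $\cH_{m-k}\otimes\cH_k$ is $L_{k+1,m}\otimes L_{1,k}$, so Frobenius reciprocity gives a surjection $L_{k+1,m}\circ L_{1,k}\to L_{1,m}$. Consider the composition
$$\theta:\ L_{1,m}\circ L_{1,k}\ \longrightarrow\ L_{1,k}\circ L_{k+1,m}\circ L_{1,k}\ \longrightarrow\ L_{1,k}\circ L_{1,m}\ .$$
Let $U=\C^m$. The classical Schur--Weyl functor $M\mapsto M\otimes_{\C[\Sg_N]}U^{\otimes N}$ takes $\theta$ to a non-zero multiple of the map
$$\wedge^mU\otimes\wedge^kU\ \longrightarrow\ \wedge^kU\otimes\wedge^{m-k}U\otimes\wedge^kU\ \longrightarrow\ \wedge^kU\otimes\wedge^mU\ ,$$
the coproduct of the exterior algebra followed by its product. This map is bijective. So the cokernel of $\theta$ contains only modules $S^\lambda$ with more than $m$ rows. By (\ref{hook}) and (\ref{dim}), $F$ kills the cokernel. Thus the map
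$$F(\theta):\ \Lambda_m\otimes\Lambda_k\ \longrightarrow\ \Lambda_k\otimes\Lambda_{m-k}\otimes\Lambda_k\ \longrightarrow\ \Lambda_k\otimes\Lambda_m$$
is surjective. Its second arrow does not act on the first factor, so the tensor $\Omega\in\Lambda_k\otimes\Lambda_{m-k}$ has rank $e_k$. In particular, $e_k\leq e_{m-k}$. Replacing $k$ by $m-k$ gives $e_k=e_{m-k}$, and $\Omega$ is non-degenerate.

\paragraph{3.} If some $\alpha_i>1$, the numbers $h_N$ grow exponentially. Otherwise all $\alpha_i=1$, because their product is a positive integer. This proves (iii).

For (iv), let $p_k=\sum_i\alpha_i^k-\sum_j(-\beta_j)^k$ be the value of $\chi$ on the $k$-th power sum. The numbers $p_1,p_2,p_3$ are determined by $h_1,h_2,h_3$, so the hypothesis gives $p_1=p_2=p_3=d$. Then
$$0=p_1-2p_2+p_3=\sum_i\alpha_i(1-\alpha_i)^2+\sum_j\beta_j(1+\beta_j)^2\ .$$
Hence $n=0$, all $\alpha_i=1$ and $m=d$. Now (ii) applies.\hfill$\Box$

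\paragraph{4. Remark.} The parameters $\alpha_i,\beta_j$ are constant in any connected continuous family of admissible solutions. Indeed, $h_N$ is lower semicontinuous as the rank of $\Sigma_N$ and upper semicontinuous by (\ref{quad}).

\section{Fused transfer matrices}\label{s5}

Determinant formulas for fused transfer matrices were found by Bazhanov and Reshetikhin \cite{BR} for models of type $gl(m)$. For $gl(m|n)$ and the Hirota equation on a hook see \cite{Ts} and \cite{KSZ}; Temperley--Lieb models were recently treated in \cite{LFHP}. In this section we prove these relations for every admissible solution.

\paragraph{1.} Let $W$ be a finite-dimensional space and $L(u)\in\End(V\otimes W)$ a meromorphic solution of
\begin{equation}\label{rll}
\sigma_1(u-v)\,L_1(u)\,L_2(v)=L_1(v)\,L_2(u)\,\sigma_1(u-v)\ ,
\end{equation}
where $L_i$ acts in the $i$-th copy of $V$ and in $W$. An example is the monodromy matrix of the spin chain built from $\sigma$, with any length and any inhomogeneities. Fix $z$ such that $L$ is holomorphic on $z+\Z$. The operator
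$$\cL=L_1(z-y_1)\,L_2(z-y_2)\cdots L_N(z-y_N)$$
acts on $E_N\otimes W$ and commutes with $A$. Relation (\ref{rll}), with $u=z-y_{i+1}$ and $v=z-y_i$, says that $\cL$ commutes with $\tau_i$. By (\ref{si}) it commutes with $s_i$. So $\cL$ acts on $F(M)\otimes W$, naturally in $M$.

Let $T_M(z)\in\End(W)$ be the trace of $\cL$ over $F(M)$. By Lemma 2, $T_M(z)$ is additive in exact sequences. On $F(M\circ M')=F(M)\otimes F(M')$ the operator $\cL$ is the product of the operators for $M$ and $M'$, so $T_{M\circ M'}(z)=T_M(z)T_{M'}(z)$. Thus
\begin{equation}\label{hom}
M\mapsto T_M(z)\quad\text{is a ring homomorphism}\quad K\to\End(W)\ .
\end{equation}

\paragraph{2.} Put $V_\lambda=F(S^\lambda)$ and $t_\lambda(z)=T_{S^\lambda}(z)$. Let $c=(c_1,\dots,c_N)$ be the contents of a standard tableau of shape $\lambda$. The corresponding vector of the Young basis is a joint eigenvector of the $y_i$ with eigenvalues $c_i$, so it gives a surjection $P_c\to S^\lambda$. Hence $V_\lambda$ is a quotient of $V^{\otimes N}$ and
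$$t_\lambda(z)=\mathrm{Tr}_{V_\lambda}\ L_1(z-c_1)\cdots L_N(z-c_N)$$
is a fused transfer matrix. For a row of length $k$ we have $V_{(k)}=\cB_k$, and we write $t_k$ for $t_{(k)}$, with $t_0=1$ and $t_k=0$ for $k<0$. For the rectangle with $a$ rows of length $b$ we write $T^a_b$ for $t_\lambda$, with $T^0_b=T^a_0=1$.

\medskip\noindent{\bf Theorem 3.} {\em Let $\sigma$ be admissible of bi-rank $(m|n)$. Then $\dim V_\lambda=s_\lambda(\alpha|\beta)$, the operators $t_\lambda(z+k)$, $k\in\Z$, commute, and
\begin{equation}\label{br}
t_\lambda(z)=\det\bigl(t_{\lambda_i-i+j}(z+j-1)\bigr)_{i,j}\ ,\qquad t_\lambda(z)=0\quad\text{if}\ \ \lambda_{m+1}>n\ .
\end{equation}
In particular, for $a,b\geq1$,
\begin{equation}\label{hir}
T^a_b(z)\,T^a_b(z+1)=T^{a+1}_b(z)\,T^{a-1}_b(z+1)+T^a_{b-1}(z)\,T^a_{b+1}(z+1)\ ,
\end{equation}
and $T^a_b=0$ when $a>m$ and $b>n$. Moreover, there are operators $C_0(z),\dots,C_m(z)$, independent of $p$ and with $C_m=T^m_n$, such that}
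\begin{equation}\label{clos}
\sum_{j=0}^mC_j(z)\ t_{p+j}(z+j)=0\qquad\text{\em for all}\ \ p>n\ .
\end{equation}

\smallskip\noindent{\it Proof.} The dimension of $V_\lambda$ is given by (\ref{dim}), and the vanishing of $t_\lambda$ follows from (\ref{hook}). By (\ref{seg}),
$$T_{[a,a+k-1]}(z)=t_k(z-a)\ .$$
These operators commute by (K1) and (\ref{hom}). Applying (\ref{hom}) to (K2) gives the determinant in (\ref{br}), and so all $t_\lambda(z+k)$ commute. Equation (\ref{hir}) is the Desnanot--Jacobi identity for the determinant $T^{a+1}_b(z)$. Finally, let $\lambda$ consist of a row of length $p>n$ and $m$ rows of length $n+1$. Then $t_\lambda=0$. Expanding the determinant (\ref{br}) along its first row gives (\ref{clos}), up to an overall sign. The cofactors do not involve $p$, and the minor complementary to the last entry of this row is $T^m_n(z)$.\hfill$\Box$

\begin{thebibliography}{99}\small

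\bibitem{ASW} M. Aissen, I. J. Schoenberg and A. M. Whitney, {\em On the generating functions of totally positive sequences I}, J. Analyse Math. {\bf 2} (1952) 93--103.

\bibitem{BR} V. Bazhanov and N. Reshetikhin, {\em Restricted solid-on-solid models connected with simply laced algebras and conformal field theory}, J. Phys. A {\bf 23} (1990) 1477--1492.

\bibitem{BLN} N. Beisert, M. de Leeuw and P. Nag, {\em Fusion for the one-dimensional Hubbard model}, arXiv:1503.04838.

\bibitem{BeR} A. Berele and A. Regev, {\em Hook Young diagrams with applications to combinatorics and to representations of Lie superalgebras}, Adv. Math. {\bf 64} (1987) 118--175.

\bibitem{Bo} \'E. Borel, {\em Sur une application d'un th\'eor\`eme de M. Hadamard}, Bull. Sci. Math. {\bf 18} (1894) 22--25.

\bibitem{Ch} I. Cherednik, {\em An analogue of the character formula for Hecke algebras}, Funct. Anal. Appl. {\bf 21} (1987) 172--174.

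\bibitem{CKS} A. Chirvasitu, R. Kanda and S. P. Smith, {\em Elliptic R-matrices and Feigin and Odesskii's elliptic algebras}, arXiv:2006.12283.

\bibitem{Da} A. Davydov, {\em Totally positive sequences and R-matrix quadratic algebras}, J. Math. Sci. {\bf 100} (2000) 1871--1876.

\bibitem{Dr} V. Drinfeld, {\em Degenerate affine Hecke algebras and Yangians}, Funct. Anal. Appl. {\bf 20} (1986) 58--60.

\bibitem{E} A. Edrei, {\em On the generating functions of totally positive sequences II}, J. Analyse Math. {\bf 2} (1952) 104--109.

\bibitem{G} D. Gurevich, {\em Algebraic aspects of the quantum Yang--Baxter equation}, Leningrad Math. J. {\bf 2} (1991) 801--828.

\bibitem{IO} A. P. Isaev and O. V. Ogievetsky, {\em Braids, shuffles and symmetrizers}, J. Phys. A {\bf 42} (2009) 304017.

\bibitem{J} A. Jucys, {\em On the Young operators of the symmetric group}, Lietuvos Fizikos Rinkinys {\bf 6} (1966) 163--180.

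\bibitem{KKK} S.-J. Kang, M. Kashiwara and M. Kim, {\em Symmetric quiver Hecke algebras and R-matrices of quantum affine algebras}, Invent. Math. {\bf 211} (2018) 591--685; arXiv:1304.0323.

\bibitem{KSZ} V. Kazakov, A. Sorin and A. Zabrodin, {\em Supersymmetric Bethe ansatz and Baxter equations from discrete Hirota dynamics}, Nucl. Phys. B {\bf 790} (2008) 345--413.

\bibitem{KRS} P. Kulish, N. Reshetikhin and E. Sklyanin, {\em Yang--Baxter equation and representation theory I}, Lett. Math. Phys. {\bf 5} (1981) 393--403.

\bibitem{LFHP} M. de Leeuw, T. Franzini, A. Holguin and V. Posch, {\em Temperley--Lieb and fusion}, arXiv:2612.02611.

\bibitem{Lu} G. Lusztig, {\em Affine Hecke algebras and their graded version}, J. Amer. Math. Soc. {\bf 2} (1989) 599--635.

\bibitem{Ma} Z. Maassarani, {\em Non-additive fusion, Hubbard models and non-locality}, arXiv:solv-int/9908001.

\bibitem{MR} J. C. McConnell and J. C. Robson, {\em Noncommutative Noetherian rings}, Amer. Math. Soc., 2001.

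\bibitem{PS} C. Peskine and L. Szpiro, {\em Dimension projective finie et cohomologie locale}, Publ. Math. IH\'ES {\bf 42} (1973) 47--119.

\bibitem{Ph} Ph\`ung H\^o Hai, {\em Poincar\'e series of quantum spaces associated to Hecke operators}, arXiv:q-alg/9711020.

\bibitem{PP} A. Polishchuk and L. Positselski, {\em Quadratic algebras}, Amer. Math. Soc., 2005.

\bibitem{Sk} S. Skryabin, {\em On the graded algebras associated with Hecke symmetries}, I and II, arXiv:1903.06363 and arXiv:1903.09128.

\bibitem{Sm} S. P. Smith, {\em Some finite dimensional algebras related to elliptic curves}, CMS Conf. Proc. {\bf 19} (1996) 315--348.

\bibitem{Su} T. Suzuki, {\em Rogawski's conjecture on the Jantzen filtration for the degenerate affine Hecke algebra of type A}, Represent. Theory {\bf 2} (1998) 393--409; arXiv:math/9805035.

\bibitem{Ts} Z. Tsuboi, {\em Analytic Bethe ansatz and functional equations for Lie superalgebra $sl(r+1|s+1)$}, J. Phys. A {\bf 30} (1997) 7975--7991.

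\bibitem{Z} A. Zelevinsky, {\em Induced representations of reductive $p$-adic groups II}, Ann. Sci. \'Ecole Norm. Sup. {\bf 13} (1980) 165--210.

\end{thebibliography}

\end{document}
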